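\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\mls}{\mathscr}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\node}{\mathrm{node}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Orbicurves with colliding points: moduli and smoothability}
\author{Claude}
\date{Autonomous unpublished manuscript}

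\begin{abstract}
We study the moduli stack of tame nodal orbicurves. The locus with abelian stabilizers has smooth normalization, and the generalized log twisted curves of Olsson and Webb sweep out exactly those of its components that contain smooth orbicurves. Among all finite linearly reductive group schemes, we determine the stabilizers that force an orbicurve to come from a generalized log twisted curve, and those that force it to be smoothable. When nonabelian stabilizers are allowed, the stack satisfies Murphy's law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Olsson and Webb \cite{OW} defined generalized log twisted curves in order to let the stacky markings of a twisted curve collide, and they applied them to stable maps in \cite{OW2}. They prove that these objects form a smooth algebraic stack $\fM^{glt}_{g,n}$ \cite[1.3]{OW}. Each such object has an associated tame nodal orbicurve with abelian stabilizers. By \cite[1.7]{OW}, this construction reaches every orbicurve with stabilizers $\mu_2$ and $\mu_3$, and misses one with stabilizer $\mu_4$.

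We extend both results by working in the stack $\fO_g$ of \emph{all} tame nodal orbicurves whose coarse space has genus $g$. Our results are of three kinds.
\begin{itemize}
\item We show that the whole abelian locus $\fO^{ab}_g\subset\fO_g$ has smooth normalization, and we list its irreducible components. It follows that an orbicurve comes from a generalized log twisted curve exactly when it is abelian and smoothable.
\item We settle the question behind \cite[1.7]{OW} for every stabilizer, abelian or not, in every characteristic.
\item We show that without the abelian hypothesis the smoothness statement fails as badly as possible.
\end{itemize}

\subsection{Moduli of abelian orbicurves}\label{SS:intro-ab}
For a finite abelian group $A$, let $\Sigma(A)$ be the additive monoid of functions $\nu:A\to\Q$ such that $\nu(0)=0$ and
\[
c_\nu(a,b):=\nu(a)+\nu(b)-\nu(a+b)\in\N\qquad\text{for all }a,b\in A.
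\]
A \emph{type} is an isomorphism class of pairs $(A,\nu)$ where $\nu\in\Sigma(A)$ vanishes only at $0$. Types are equivalent to the local monoids of \cite[7.11, 7.13]{OW}, and they classify stacky points with abelian stabilizer. We call $\nu$, or its type, \emph{indecomposable} if $\nu$ is nonzero and is not a sum of two nonzero elements of $\Sigma(A)$. The basic examples are the \emph{root types}, where $A=\frac1r\Z/\Z$ with $r\geq2$ and $\nu$ is the fractional part. They describe the stacky points of smooth orbicurves.

\begin{thm}\label{T:A}
Let $\widetilde\fO^{ab}_g$ be the normalization of the reduced stack underlying $\fO^{ab}_g$.
\begin{enumerate}
\item[(i)] The stack $\widetilde\fO^{ab}_g$ is smooth over $\Z$. Its geometric fibers are the normalizations of those of $\fO^{ab}_g$.
\item[(ii)] The irreducible components of $\fO^{ab}_g$, and of each of its geometric fibers, are in bijection with the finite multisets $\tau$ of indecomposable types. The generic member of the component $\tau$ has smooth coarse space, and $\tau$ lists the types of its stacky points.
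\item[(iii)] Taking the associated orbicurve lifts to a flat morphism $\coprod_n\fM^{glt}_{g,n}\to\widetilde\fO^{ab}_g$. Its image is the union of the connected components for which $\tau$ consists of root types.
\end{enumerate}
\end{thm}

This turns the monoid criterion of \cite[7.22]{OW} into a geometric one, which also applies to families.

\begin{cor}\label{C:A}
An orbicurve over an algebraically closed field arises from a generalized log twisted curve if and only if it is abelian and smoothable. A family of abelian orbicurves over a normal integral noetherian scheme, with smooth generic fiber, arises from a generalized log twisted curve fppf locally on the base.
\end{cor}

\subsection{Classification of stabilizers}
Let $G$ be a finite linearly reductive group scheme over an algebraically closed field $k$. By a \emph{$G$-orbicurve} we mean a point of $\fO_g(k)$ all of whose nontrivial stabilizers away from the nodes are isomorphic to $G$.

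\begin{thm}\label{T:B}
{\rm(i)} The following are equivalent.
\begin{enumerate}
\item[(a)] Every $G$-orbicurve arises from a generalized log twisted curve.
\item[(b)] The stack $\fO_g$ is smooth over $\Z$ at every $G$-orbicurve.
\item[(c)] The group scheme $G$ is trivial, $\mu_2$, $\mu_3$, or $\mu_2\times\mu_2$.
\end{enumerate}
{\rm(ii)} Every $G$-orbicurve is smoothable if and only if either $G$ is as in {\rm(c)}, or $\operatorname{char}k\neq2$ and $G$ is the nonabelian semidirect product $\mu_3\rtimes\Z/2$.
\end{thm}

Away from characteristic $3$, the last group scheme is the symmetric group $S_3$.

\subsection{Nonabelian stabilizers}
One would like to remove the word ``abelian'' from \ref{T:A}(i), at least on the smoothable locus. The next theorem shows that this is impossible. Its terminology is explained in \ref{SS:conv}.

\begin{thm}\label{T:C}
{\rm(i)} Let $Y$ be a scheme of finite type over $\Z$ and let $y\in Y(k)$. Let $H$ be a finite group of order invertible in $k$ with an irreducible representation of dimension at least $3$. Then for some $N$ there is an $(H\times\mu_N)$-orbicurve, with smooth coarse space and one stacky point, whose versal ring is equivalent to the complete local ring of $Y\otimes\Lambda$ at $y$.

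{\rm(ii)} In characteristic $0$ there is a smoothable $S_3$-orbicurve whose versal ring is equivalent to the complete local ring at the vertex of the cone over a twisted cubic. In particular, the normalization of the smoothable locus in $\fO_g$ is singular.
\end{thm}

Groups $H$ as in (i) exist in every characteristic: take a nonabelian group of order $\ell^3$ for a suitable odd prime $\ell$. We do not decide, for each individual nonabelian $G$, whether the normalization of $\fO_g$ is singular over some $G$-orbicurve.

\subsection{A word on ramified covers}
Locally an orbicurve is the quotient of a ramified cover, and we borrow several ideas from the theory of such covers. The description of abelian covers by cocycles is due to Pardini \cite{Pardini} and Tonini \cite{Tonini}, and its stacky form to Ahlqvist \cite{Ahlqvist}. The monoid $\Sigma(A)$ is Tonini's monoid of rays. He shows that for diagonalizable $G$ the stack of $G$-covers is smooth exactly for the groups in \ref{T:B}(c), and \ref{L:small} below is the easy half of his result. The argument for \ref{P:norm} follows the treatment of arcs on normal toric varieties by Bouthier, Ng\^o and Sakellaridis \cite[\S3]{BNS}; see also \cite{BS}.

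The structure of $S_3$-covers is studied in \cite{Easton,Tonini2}, and the dihedral points in \ref{P:S3} appear in \cite{Ekedahl}. Theorem \ref{T:C}(i) is an instance of Murphy's law in the sense of Vakil \cite{Vakil} and rests on Mn\"ev--Sturmfels universality. Graded deformations were used for a similar purpose by Erman \cite{Erman}.

\subsection{Organization of the paper}
Section \ref{S:local} collects local descriptions of orbicurves. In Section \ref{S:abelian} we compute versal families of abelian orbicurves and prove \ref{T:A} and \ref{C:A}. Section \ref{S:smoothable} proves \ref{T:B}(ii). Section \ref{S:sing} proves \ref{T:B}(i) and \ref{T:C}.

\subsection{Notation and conventions}\label{SS:conv}
Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$. We put $\Lambda=k$ if $p=0$ and $\Lambda=W(k)$ otherwise. We write $D(A)$ for the diagonalizable group scheme with character group $A$, and $\langle q\rangle\in[0,1)$ for the fractional part of $q\in\Q/\Z$.

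An \emph{orbicurve} over $k$ is a connected tame nodal orbicurve in the sense of \cite[7.2]{OW}. Thus it is a proper tame stack $\mls C$ whose coarse space $C$ is a nodal curve, such that $\mls C\to C$ is generically an isomorphism, is flat over the smooth locus $C^{sm}$, and is modeled over each node on $[\{uv=0\}/\mu_r]$ with weights $(1,-1)$. A family of orbicurves is a proper flat tame stack with such geometric fibers. A \emph{stacky point} is a point of $C^{sm}$ with nontrivial stabilizer. An orbicurve is \emph{abelian} if its stabilizers are abelian, hence diagonalizable. It is \emph{smoothable} if it lies in the closure of the open locus of smooth orbicurves in $\fO_g\otimes k$.

A \emph{versal ring} of an object over $k$ is the base of a versal deformation over $\Lambda$. Two complete local $\Lambda$-algebras are \emph{equivalent} if they become isomorphic after adjoining finitely many power series variables to each. Any two versal rings of an object are equivalent.

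\section{Local structure of orbicurves}\label{S:local}

Most of this section restates known material in the form we need. The main statement is \ref{L:canonical}, which puts every infinitesimal deformation of an abelian stacky point in a canonical form.

\subsection{The stack of orbicurves}
By \cite{BOW}, the proper flat tame stacks whose geometric fibers are connected, one-dimensional and generically schemes form an algebraic stack. It is locally of finite type over $\Z$ by the usual limit arguments, and $\fO_g$ is open in it. Indeed, coarse spaces of flat tame stacks are flat and commute with base change, so the conditions on $C$ are open. Near a twisted node any family has the form $[\{uv=\epsilon\}/\mu_r]$ \cite[\S2]{AOV2}. Finally, flatness of a fiber over its $C^{sm}$ is equivalent to reducedness \cite[7.3]{OW}, which is an open condition.

In a family, $\mls C\to C$ is flat over $C^{sm}$ by the fiberwise criterion. Replacing $\mls C$ by $C$ over $C^{sm}$ gives an unmarked twisted curve $\mls C^{\node}$. Unmarked twisted curves form a smooth stack over $\Z$, in which the smooth curves are fiberwise dense \cite[Appendix A]{AOV2}.

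\subsection{Covers}\label{SS:covers}
Let $B$ be a noetherian henselian local ring with residue field $k$. Let $R=B\{t\}$ be the henselization of $B[t]$ at the origin of the closed fiber. An element of $R$ that is nonzero modulo $\mathfrak m_B$ is uniquely a unit times a \emph{Weierstrass polynomial}, that is, a monic polynomial congruent to a power of $t$ modulo $\mathfrak m_B$.

Let $G$ be a finite flat linearly reductive group scheme over $B$. A \emph{$G$-cover} of $R$ is a finite free $R$-algebra $S$ with a $G$-action such that $S^G=R$, and which becomes a $G$-torsor after inverting some Weierstrass polynomial.

Let $\mls C$ be a family of orbicurves over $B$ and let $x\in C^{sm}(k)$. Identify $\mls O^h_{C,x}$ with $R$ and put $\mls C_{(x)}=\mls C\times_C\Spec R$. By \cite[3.6 and its proof]{AOV1}, if $G$ lifts the stabilizer at $x$, then
\[
\mls C_{(x)}\simeq[\Spec S/G]
\]
for some $G$-cover $S$. In particular $\fO_g^{ab}$ is open in $\fO_g$. By exactness of invariants and Nakayama's lemma, a vector bundle on $\mls C_{(x)}$ is determined up to isomorphism by the representation of the stabilizer on its fiber at $x$.

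\begin{lem}\label{L:patch}
Suppose that $\mls C$ has trivial stabilizer at $x$, and let $S$ be a $G$-cover of $R$, for any $G$. Then there is a family of orbicurves over $B$ with coarse space $C$ that equals $[\Spec S/G]$ over $R$ and agrees with $\mls C$ away from the branch locus of $S$.
\end{lem}
\begin{proof}
The branch locus lies in the zero scheme $Z$ of a Weierstrass polynomial. This scheme is finite over $B$ and maps isomorphically onto a closed subspace of $C$. It misses the nodes and stacky points of $\mls C$, since it does so in the closed fiber. Spread $S$ out to an \'etale neighborhood $U$ of $x$. Shrink $U$ so that $Z$ is the full preimage of its image and the cover is a torsor over $U\setminus Z$. The quotient stack is then equal to $U$ away from $Z$, so it glues to $\mls C|_{C\setminus Z}$ by \'etale descent.
\end{proof}

\subsection{Cocycles}\label{SS:cocycles}
Let $A$ be a finite abelian group. A \emph{cocycle} in a commutative monoid, written multiplicatively, is a family $(f_{a,b})_{a,b\in A}$ with
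\[
f_{0,a}=1,\qquad f_{a,b}=f_{b,a},\qquad f_{a,b}f_{a+b,d}=f_{b,d}f_{a,b+d}.
\]
The map $\nu\mapsto c_\nu$ identifies $\Sigma(A)$ with the monoid of cocycles in $(\N,+)$. Summing the last identity over $d$ shows that the inverse is given by
\[
\nu(a)=\frac1{|A|}\sum_b c(a,b).
\]
So $\Sigma(A)$ is finitely generated and consists of nonnegative functions. It has finitely many indecomposable elements, and they generate it.

If $\nu(a)=0$ then $c_\nu(a,b)=0$ for all $b$. Hence the zeros of $\nu$ form a subgroup $A_0$, and $\nu$ descends to $A/A_0$. We call $(A/A_0,\nu)$ the \emph{type of $\nu$}. Every summand of $\nu$ also descends to $A/A_0$, so $\nu$ is indecomposable if and only if its type is.

The elements of root type are the functions $\langle\chi\rangle$ for nonzero homomorphisms $\chi:A\to\Q/\Z$. They are indecomposable. To see this we may assume $A=\frac1r\Z/\Z$. Every element of $\Sigma(A)$ is a homomorphism modulo $\Z$, so it takes values in $\frac1r\N$. In a decomposition of the fractional part, one summand therefore vanishes at the generator $1/r$, and hence is zero.

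\begin{pg}
Let $f$ be a cocycle of nonzerodivisors on a scheme $U$. The rule $e_ae_b=f_{a,b}e_{a+b}$ defines an $A$-graded algebra $\bigoplus_a\mls O_Ue_a$. Let $\mls X_f$ be the quotient stack of its spectrum by $D(A)$. It is flat over $U$.
\end{pg}

\begin{lem}\label{L:points}
Let $\mls Y$ be an algebraic stack flat over $U$. The groupoid of $U$-morphisms $\mls Y\to\mls X_f$ is equivalent to the set of families $(E_a)_{a\in A}$ of effective Cartier divisors on $\mls Y$ such that
\[
E_a+E_b=E_{a+b}+\operatorname{div}(f_{a,b}).
\]
Consequently $\mls X_f$ depends only on the divisors of the $f_{a,b}$, and it is unchanged if $f$ is pulled back along a surjection $A'\to A$.
\end{lem}
\begin{proof}
A morphism is a $D(A)$-torsor $\Spec\bigoplus L_a$ together with sections $e_a$ of $L_a$ such that $e_0=1$ and $e_ae_b=f_{a,b}e_{a+b}$. Since $e_ae_{-a}$ is a nonzerodivisor, $(L_a,e_a)$ is uniquely isomorphic to $(\mls O(E_a),1)$ for an effective Cartier divisor $E_a$. The relation then determines the isomorphisms $L_a\otimes L_b\to L_{a+b}$. Conversely, given the $E_a$, the relation defines such isomorphisms, and they are commutative and associative because $f$ is a cocycle.

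The last assertions follow from Yoneda's lemma. For the second, let $a\in\ker(A'\to A)$. Summing the relation over $b\in A'$ gives $E_a=0$, and then $E_{a+b}=E_b$ for all $b$.
\end{proof}

Over $k\{t\}$, the stack attached to the cocycle $t^{c_\nu}$ thus depends only on the type of $\nu$. Its stabilizer at the origin is $D(A/A_0)$, because when $A_0=0$ every $e_a$ with $a\ne0$ is nilpotent modulo $t$.

\begin{lem}\label{L:canonical}
Let $\mls C$ be a family of orbicurves over an artinian local ring $T$ with residue field $k$. Let $x$ be a stacky point with stabilizer $D(A)$, and fix an identification $\mls O^h_{C,x}=T\{t\}$. There is a unique pair consisting of a cocycle $f$ of Weierstrass polynomials and an isomorphism $\mls C_{(x)}\simeq\mls X_f$ over $T\{t\}$ that is the identity on the stabilizer $D(A)$.
\end{lem}
\begin{proof}
Write $\mls C_{(x)}=[\Spec S/D(A)]$. Each graded piece of $S$ is free of rank one, so a choice of generators gives $\mls C_{(x)}=\mls X_{f'}$ for a cocycle $f'$. By uniqueness of Weierstrass factorization, the Weierstrass polynomials of the $f'_{a,b}$ form a cocycle $f$. We have $\mls X_{f'}\simeq\mls X_f$ by \ref{L:points}.

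For uniqueness, note that the universal line bundle $L_a$ is determined by its character at $x$, and that $E_a$ is the zero locus of a generator of the $T\{t\}$-module $H^0(L_a)$. So the $E_a$ are intrinsic to $\mls C_{(x)}$. By \ref{L:points} they determine both $f$ and the isomorphism.
\end{proof}

For $T=k$ we get $f=t^{c_\nu}$ for a type $(A,\nu)$, which we call the \emph{type of $x$}. An orbicurve is smooth at a stacky point exactly when it is a root stack there, that is, when the point is abelian and of root type.

\section{Moduli of abelian orbicurves}\label{S:abelian}

We first identify versal families with schemes of polynomial cocycles. We then normalize these schemes and deduce \ref{T:A}.

\subsection{Versal families}\label{SS:versal}
For $\nu\in\Sigma(A)$, let $Z_\nu$ be the affine $\Z$-scheme of cocycles of monic polynomials $f_{a,b}(t)$ of degrees $c_\nu(a,b)$. We call $t^{c_\nu}$ its origin. Taking orders of vanishing identifies a geometric point of $Z_\nu$ with a finitely supported function
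\begin{equation}\label{E:points}
\A^1\to\Sigma(A),\quad y\mapsto\nu_y,\qquad\text{such that}\quad\sum_y\nu_y=\nu.
\end{equation}

Let $\mls C$ be an abelian orbicurve over $k$ with stacky points $x_j$ of types $(A_j,\nu_j)$. Let $B_0$ be a versal ring of $\mls C^{\node}$; it is a power series ring over $\Lambda$. Choose an \'etale coordinate at each $x_j$ on the coarse space of the versal twisted curve. Let $B$ be the complete local ring of
\[
\Spec B_0\times\prod_jZ_{\nu_j}
\]
at the origin of the closed fiber. Using \ref{L:patch}, insert at each $x_j$ the stack attached to the universal cocycle on $Z_{\nu_j}$. This gives a deformation of $\mls C$ over $B$. The stacky points of a geometric fiber have the types of the nonzero elements $\nu_y$ in \eqref{E:points}.

\begin{prop}\label{P:versal}
This deformation is versal.
\end{prop}
\begin{proof}
Let $T'\to T$ be a surjection of artinian local $\Lambda$-algebras with residue field $k$, and let $\mls C'$ be a deformation over $T'$. Suppose given a map $B\to T$ and an isomorphism $\iota$ of the induced deformation with $\mls C'_T$. By versality of $B_0$ we can lift $B_0\to T$ and $\iota^{\node}$ to $T'$. This equips the coarse space of $\mls C'$ with coordinates at the $x_j$.

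Now \ref{L:canonical} gives cocycles over $T'$, hence a map $B\to T'$. It also gives isomorphisms at the $x_j$ between $\mls C'$ and the family induced by this map. Together with the lift of $\iota^{\node}$ they define a global isomorphism. By the uniqueness in \ref{L:canonical}, the map and the isomorphism lift the given ones.
\end{proof}

\subsection{The normalization of $Z_\nu$}
A \emph{factorization} $\bm$ of $\nu$ is an expression $\nu=\sum_\rho m_\rho\rho$, where $m_\rho\in\N$ and $\rho$ runs through the indecomposable elements of $\Sigma(A)$. There are finitely many. Let $Y_\bm$ be the affine space over $\Z$ of tuples $(z_\rho)$ of monic polynomials of degrees $m_\rho$. Define
\[
\phi:\coprod_\bm Y_\bm\to Z_\nu,\qquad f_{a,b}=\prod_\rho z_\rho^{\,c_\rho(a,b)}.
\]
Let $Y^\circ\subset\coprod Y_\bm$ be the open set where $\prod_\rho z_\rho$ is separable. It is dense in every fiber over $\Z$.

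\begin{prop}\label{P:norm}
The morphism $\phi$ is finite and surjective. There is an open set $Z^\circ\subset Z_\nu$ with preimage $Y^\circ$ such that $Y^\circ\to Z^\circ$ is a closed immersion. Hence $\phi$ is the normalization of $(Z_\nu)_{\mathrm{red}}$, and the same holds after base change to a field.
\end{prop}
\begin{proof}
Each $z_\rho$ divides some $f_{a,b}$, so its coefficients are integral over the coordinate ring of $Z_\nu$. Thus $\phi$ is finite. The points of the fiber over \eqref{E:points} are the ways of choosing a factorization of every $\nu_y$. So $\phi$ is surjective, and $Y^\circ$ is the preimage of the set $Z^\circ$ where every nonzero $\nu_y$ is indecomposable. This set is open because $\phi$ is closed and surjective. Moreover $Y^\circ\to Z^\circ$ is bijective on geometric points.

It remains to see that $\phi$ is unramified on $Y^\circ$. There the roots $y_i$ of the $z_\rho$ are \'etale local coordinates. Say $y_i$ is a root of $z_{\rho_i}$. A tangent vector $(\dot y_i)$ maps to the tangent vector given by
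\[
\frac{\dot f_{a,b}}{f_{a,b}}=-\sum_i\frac{c_{\rho_i}(a,b)\,\dot y_i}{t-y_i}.
\]
For each $i$ the integers $c_{\rho_i}(a,b)$ have no common divisor $d>1$, since otherwise $\rho_i/d$ would lie in $\Sigma(A)$. So the tangent map is injective in every characteristic.
\end{proof}

\subsection{Proof of \ref{T:A}(i) and (ii)}\label{SS:proofA}
Normalization of excellent schemes commutes with regular base change. This includes smooth morphisms, completions, and $\Spec\Lambda\to\Spec\Z$. So by \ref{P:versal} and \ref{P:norm}, the points of $\widetilde\fO^{ab}_g$ over $\mls C$ correspond to the choices of a factorization $\bm_j$ of each $\nu_j$. A versal ring at such a point is the completion of
\begin{equation}\label{E:branch}
\Spec B_0\times\prod_jY_{\bm_j}
\end{equation}
at the origin, which is a power series ring over $\Lambda$. The same computation applies over $k$, and (i) follows.

For a finite multiset $\tau$ of indecomposable types, let $\fO_\tau$ be the set of points of $\fO_g^{ab}$ with smooth coarse space whose stacky points have the types listed in $\tau$. These sets are pairwise disjoint. By \ref{L:points}, the stack attached to $t^{c_\rho}$ depends only on the divisor $t=0$. So by \ref{L:canonical}, $\fO_\tau$ is the image of a morphism from the stack of smooth curves of genus $g$ with $|\tau|$ distinct markings. Hence it is irreducible, and so are its geometric fibers over $\Z$.

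The generic points of the components through $\mls C$ are the images of the generic points of the branches \eqref{E:branch}. The image of such a point lies in $\fO_\tau$, where $\tau$ lists the types of the summands in the $\bm_j$. So every component is the closure of some $\fO_\tau$. If $\mls C$ itself lies in $\fO_\tau$, there is just one branch, and its generic point maps to the same $\fO_\tau$. So the closure of each $\fO_\tau$ is a component, with generic point in $\fO_\tau$. The same argument works over $k$. This proves (ii).\qed

\begin{pg}\label{P:lift}
By \ref{P:norm}, the fiber of $\widetilde\fO^{ab}_g\to\fO^{ab}_g$ over a point of $\fO_\tau$ is one reduced point. Let $U$ be a normal noetherian scheme, and let $U\to\fO^{ab}_g$ be a morphism sending the generic points into $\bigcup_\tau\fO_\tau$. The pullback of the normalization to $U$ is finite and is an isomorphism over the generic points, so it has a unique section. Thus the morphism lifts uniquely to $\widetilde\fO^{ab}_g$.
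\end{pg}

\subsection{Proof of \ref{T:A}(iii) and \ref{C:A}}
By \cite[2.31]{OW}, a versal ring of a generalized log twisted curve is $B_0[[s_1,\dots,s_n]]$, where the $s_i$ are the coordinates of the markings. The generic associated orbicurve is smooth. So \ref{P:lift}, applied to smooth charts, gives the lift in (iii).

Let $x$ be a stacky point of the closed fiber and let $I$ be the set of markings through $x$. Let $N\subset\Q_{\geq0}^I$ be the stalk of the admissible sheaf at $x$. Put $A=N^{gp}/\Z^I$, with coordinate projections $\chi_i:A\to\Q/\Z$. By \cite[3.6]{OW}, the associated orbicurve near $x$ is
\[
[\Spec(\mls O_C\otimes_{\Z[\N^I]}\Z[N])/D(A)],
\]
where the $i$th generator of $\N^I$ maps to $t-s_i$. The vectors $(\langle\chi_i(a)\rangle)_{i\in I}$, for $a\in A$, form a basis of $\Z[N]$ over $\Z[\N^I]$. So this stack is $\mls X_f$ with
\[
f_{a,b}=\prod_{i\in I}(t-s_i)^{c_{\langle\chi_i\rangle}(a,b)}.
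\]
By the uniqueness in \ref{P:lift}, the lift maps to the branch \eqref{E:branch} of the factorization $\nu=\sum_{\chi_i\ne0}\langle\chi_i\rangle$. It is given there by
\[
z_{\langle\chi\rangle}=\prod_{i:\ \chi_i=\chi}(t-s_i).
\]
This map is flat, because a polynomial ring is free over its symmetric polynomials.

Conversely, let $(A,\nu)$ be a type with a factorization $\nu=\sum_{i\in I}\langle\chi_i\rangle$. The $\chi_i$ embed $A$ in $(\Q/\Z)^I$, and the preimage of $A$ in $\Q^I_{\geq0}$ is an admissible monoid \cite[2.4]{OW}. Place markings indexed by $I$, with this monoid, at the stacky point. Doing this at every stacky point, and using the log data of $\mls C^{\node}$ at the nodes, shows that every point on a component of root types is in the image. This proves (iii).

The smooth orbicurves form the union of the $\fO_\tau$ for which $\tau$ consists of root types. So the first statement of \ref{C:A} follows from (ii) and (iii). For the second, lift the classifying morphism by \ref{P:lift} and pull back the flat morphism of (iii).\qed

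\begin{example}
For $A=\Z/4$ write $\nu=(\nu(1),\nu(2),\nu(3))$. The orbicurve of \cite[7.26]{OW} has type $(\frac12,1,\frac12)$. This is indecomposable: a summand has $c(1,1)=c(3,3)=0$, so it is proportional to $\nu$, and $c_\nu(1,2)=1$. That example thus describes the generic point of a component. The equality
\[
(\tfrac12,1,\tfrac12)+(\tfrac12,0,\tfrac12)=(\tfrac14,\tfrac12,\tfrac34)+(\tfrac34,\tfrac12,\tfrac14)
\]
shows that a nonsmoothable component can meet a smoothable one.
\end{example}

\begin{lem}\label{L:small}
If $A$ is $\Z/2$, $\Z/3$ or $(\Z/2)^2$, then $\Sigma(A)$ is freely generated by the $\langle\chi\rangle$ with $\chi\neq0$, and every $Z_\nu$ is an affine space. Hence an orbicurve whose stacky points have stabilizers among $\mu_2$, $\mu_3$ and $\mu_2\times\mu_2$ is smoothable, and is a smooth point of $\fO_g$ over $\Z$.
\end{lem}
\begin{proof}
A cocycle in any commutative monoid is determined by $|A|-1$ of its entries. For $\Z/2$ take $f_{1,1}$. For $\Z/3$ take $f_{1,1}$ and $f_{2,2}$, since $f_{1,2}=f_{1,1}f_{2,2}$. For $(\Z/2)^2=\{0,a,b,d\}$ take $f_{a,b},f_{b,d},f_{d,a}$, since $f_{a,a}=f_{a,b}f_{a,d}$, and likewise for $b$ and $d$. On these entries, the cocycles $c_{\langle\chi\rangle}$ with $\chi\ne0$ are the standard basis vectors. So every cocycle is uniquely of the form $\prod_{\chi\neq0}z_\chi^{c_{\langle\chi\rangle}}$. This gives the first statement. The second follows from \ref{P:versal} and \ref{SS:proofA}.
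\end{proof}

\section{Smoothable orbicurves}\label{S:smoothable}

In this section we prove \ref{T:B}(ii). We find a numerical obstruction to smoothing, and show by character theory that it rules out all but five stabilizers. We then smooth the orbicurves with stabilizer $\mu_3\rtimes\Z/2$.

\subsection{The associated abstract group}\label{SS:abstract}
A finite linearly reductive group scheme over $k$ has the form $G=D(A)\rtimes Q$, where $A$ is a $p$-group (trivial if $p=0$) and $Q$ is constant of order invertible in $k$ \cite[\S2]{AOV1}. The same formula defines a lift $G_\Lambda$ over $\Lambda$. Let $\Gamma$ be the finite group of geometric points of its generic fiber. Then $\Gamma$ is abelian exactly when $G$ is, and in that case it is isomorphic to the character group of $G$. Also $\Gamma\simeq S_3$ exactly when $p\neq2$ and $G\simeq\mu_3\rtimes\Z/2$.

The dual of the coordinate ring of $G_\Lambda$ is a product of matrix algebras over $\Lambda$, because this holds over $k$. So representations of $G$ lift, and the irreducible representations of $G$ and of $\Gamma$ correspond. We use the same letter for corresponding representations.

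A subgroup $\mu_r\subset G$, over any algebraically closed extension of $k$, is given by a cyclic quotient of $A$ and a cyclic subgroup of $Q$ that fixes the quotient map. It therefore lifts to $G_\Lambda$. We obtain a cyclic subgroup $H\subset\Gamma$ of order $r$ with $\dim V^H=\dim V^{\mu_r}$ for all $V$.

\subsection{A numerical obstruction}
Let $x$ be a stacky point with stabilizer $G$, and write $\mls C_{(x)}=[\Spec S/G]$ over $R=k\{t\}$. For a representation $V$ of $G$, multiplication gives a pairing
\begin{equation}\label{E:pairing}
(S\otimes V)^G\times(S\otimes V^\vee)^G\to R
\end{equation}
of free modules of rank $\dim V$. It is perfect where $S$ is a torsor. Let $\delta_x(V)$ be the order of vanishing of its determinant. The two modules are the sections of a vector bundle on $\mls C_{(x)}$ with fiber $V$ and of its dual. So by \ref{SS:covers}, $\delta_x(V)$ does not depend on $S$.

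\begin{lem}\label{L:obstruction}
If $\mls C$ is smoothable, there are nontrivial cyclic subgroups $H_1,\dots,H_s\subset\Gamma$ such that for every $V$
\[
\delta_x(V)=\sum_i\bigl(\dim V-\dim V^{H_i}\bigr).
\]
\end{lem}
\begin{proof}
Choose a deformation with smooth generic fiber over a complete local noetherian $k$-algebra $B$ that is a domain with residue field $k$. Near $x$ it is given by a $G$-cover of $B\{t\}$. The pairing \eqref{E:pairing} is defined for this cover and commutes with base change. The Weierstrass polynomial of its determinant has degree $\delta_x(V)$, so the determinant has $\delta_x(V)$ zeros on the geometric generic fiber, counted with multiplicity.

These zeros lie at the branch points, where that fiber is a root stack with some stabilizer $\mu_r\subset G$. At such a point the bundle splits into line bundles according to the characters of $\mu_r$ in $V$. The trivial character contributes $0$ to the order of vanishing, and a nontrivial character $a$ contributes $\langle a\rangle+\langle-a\rangle=1$. So the order is $\dim V-\dim V^{\mu_r}$. Now apply \ref{SS:abstract}.
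\end{proof}

\begin{example}\label{Ex:test}
Decompose the coordinate ring of $G$ into isotypic parts $\mls O(G)_V$. Let $X$ be a set of nontrivial irreducible representations. Put $w(V)=2$ for $V\in X$, and $w(V)=1$ for the other nontrivial irreducible $V$. Define
\[
S_X=R\oplus\bigoplus_{V\neq1}t^{w(V)}R\otimes\mls O(G)_V\ \subset\ R\otimes\mls O(G).
\]
A product of elements of two nontrivial summands is divisible by $t^2$. So $S_X$ is a subalgebra, and it is a $G$-cover. The nontrivial summands together with $tR$ form a $G$-stable ideal with quotient $k$, so the stabilizer at the origin is $G$. By \ref{L:patch}, this cover occurs at the only stacky point $x$ of a $G$-orbicurve $\mls C_X$ with smooth coarse space of genus $g$. For irreducible $V\ne1$ we have
\[
\delta_x(V)=(w(V)+w(V^\vee))\dim V.
\]
\end{example}

\begin{prop}\label{P:groups}
If every $\mls C_X$ is smoothable, then $\Gamma$ is trivial, $\Z/2$, $\Z/3$, $(\Z/2)^2$ or $S_3$.
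\end{prop}
\begin{proof}
For each $X$ choose subgroups $H_i$ as in \ref{L:obstruction}, and let $\Omega_X$ be the $\Gamma$-set $\coprod_i\Gamma/H_i$. Let $\chi_V$ be the character of $V$. For $h\in\Gamma\setminus\{1\}$, summing over all irreducible $V$ gives
\[
\sum_V\dim V\cdot\chi_V(h)=0,\qquad\sum_V\dim V^{H_i}\cdot\chi_V(h)=|(\Gamma/H_i)^h|.
\]
Multiply the identity of \ref{L:obstruction} by $\chi_V(h)$ and sum over $V$. The result is a formula for the number of fixed points of $h$:
\begin{equation}\label{E:fixed}
|\Omega_X^h|=2-2\sum_{V\in X}\dim V\cdot\re\chi_V(h).
\end{equation}
We draw three consequences.
\begin{enumerate}
\item Every $\re\chi_V(h)$ is rational. For this take $X=\{V\}$.
\item For $V\neq1$ and $h\neq1$ we have $-2\leq\dim V\cdot\re\chi_V(h)\leq1$. For this take $X=\{V\}$ and then its complement, and use $|\Omega_X^h|\geq0$.
\item Every nontrivial normal subgroup $\Gamma_0$ has index at most $2$. For this let $X$ consist of the nontrivial irreducible representations of $\Gamma/\Gamma_0$, and let $h\in\Gamma_0$. The sum in \eqref{E:fixed} is then $|\Gamma/\Gamma_0|-1$.
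\end{enumerate}

Suppose first that $\Gamma$ is abelian and nontrivial. By (3), its order is $4$ or a prime $\ell$. In the second case $\cos(2\pi/\ell)$ is rational by (1), so $\ell\leq3$. If $\Gamma=\Z/4$, let $X$ consist of the quadratic character. By \eqref{E:fixed}, a generator has four fixed points and its square has none, which is absurd.

Now suppose that $\Gamma$ is nonabelian. Sum \eqref{E:fixed} for $X=\emptyset$ over all $h\neq1$. As in the classical count for finite rotation groups, we get
\[
\sum_i\Bigl(1-\frac1{|H_i|}\Bigr)=2-\frac2{|\Gamma|}.
\]
Since $\Gamma$ is not cyclic, each term is less than $1-1/|\Gamma|$, so there are at least three terms. Their sum is less than $2$, so some $H_i$ has order $2$. Let $h$ be its generator.

The integer $\chi_V(h)$ has the parity of $\dim V$, so (2) forces $\chi_V(h)=0$ whenever $\dim V\geq2$. By the orthogonality relations, the order of the centralizer of $h$ is then the index of the commutator subgroup $\Gamma'$. By (3) both numbers are $2$. Since $\sum_V\dim V\cdot\chi_V(h)=0$, the nontrivial linear character is $-1$ at $h$, so $h\notin\Gamma'$.

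Thus $h$ commutes with no nontrivial element of $\Gamma'$. It follows that $y\mapsto y^{-1}hyh$ is a bijection of $\Gamma'$, and hence that $h$ acts on $\Gamma'$ by inversion. So $\Gamma'$ is abelian of odd order, and all its subgroups are normal in $\Gamma$. By (3) it has prime order $\ell$. Then $\Gamma$ is dihedral and $2\cos(2\pi/\ell)$ is a character value, so $\ell=3$ by (1).
\end{proof}

\subsection{Covers with group $\mu_3\rtimes\Z/2$}
Assume $p\neq2$ and let $G=\mu_3\rtimes\Z/2$. A $G$-algebra is a $\Z/3$-graded algebra with an involution $z\mapsto\bar z$ that negates degrees.

Let $R=B\{t\}$ with $B$ as in \ref{SS:covers}, and let $m,a_0,a_1,h\in R$. Put
\[
R'=R[y]/(y^2-m),\quad \bar y=-y,\quad a=a_0+a_1y,\quad n=a\bar a=a_0^2-ma_1^2.
\]
Assume that $mn$ is nonzero modulo $\mathfrak m_B$ and that $h$ divides $n$. Define a $G$-algebra
\[
S'=R'\oplus R'u\oplus R'\bar u,\qquad u^2=a\bar u,\quad\bar u^2=\bar au,\quad u\bar u=n,
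\]
with $u$ in degree $1$. Since $h$ divides $n$, the submodule
\[
S(m,a,h)=(R\oplus Rhy)\oplus R'u\oplus R'\bar u
\]
is a subalgebra. It is a $G$-cover, and it is a torsor where $mn$ is invertible.

\begin{lem}\label{L:S3}
Every $G$-cover $S=S_0\oplus S_1\oplus S_2$ of $R=k\{t\}$ has the form $S(m,a,t^j)$.
\end{lem}
\begin{proof}
Write $S_0=R\oplus Ry_0$ with $\bar y_0=-y_0$. After inverting $t$, the algebra $S_0$ is \'etale and $S_1$ is free of rank one over it. So $y_0$ acts on $S_1\simeq R^2$ by a traceless matrix with nonzero determinant. Write this matrix as $t^jy$ with $y$ nonzero modulo $t$. Then $y^2=m$ for some nonzero $m\in R$.

As $p\neq2$, the reduction of $y$ is not scalar, so it has a cyclic vector. Hence $S_1=R'u$ is free over $R'=R[y]$, and $S_2=R'\bar u$. Write $u^2=a\bar u$ with $a\in R'$. Then $\bar u^2=\bar au$, and $(u\bar u)\bar u=\bar au^2=n\bar u$ gives $u\bar u=n$. This is nonzero because $S$ is generically a torsor. Finally, $nR'=S_1S_2\subset S_0$ shows that $t^j$ divides $n$.
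\end{proof}

\begin{prop}\label{P:S3}
For $G=\mu_3\rtimes\Z/2$ and $p\ne2$, every $G$-orbicurve is smoothable.
\end{prop}
\begin{proof}
By \ref{L:patch} we may deform one stacky point at a time, keeping the rest of the orbicurve constant. We may also replace the orbicurve by the geometric generic fiber of such a deformation. Consider a point with cover $S(m,a,t^j)$.

\emph{Step 1: a deformation with simple zeros.} Let $B$ be the henselization of $k[\epsilon_1,\dots,\epsilon_6]$ at the origin. In $B\{t\}$ put
\[
\tilde m=m+\epsilon_1+\epsilon_2t,\quad\tilde a_0=a_0+\epsilon_3+\epsilon_4t,\quad\tilde a_1=a_1+\epsilon_5+\epsilon_6t,
\]
and $\tilde n=\tilde a_0^2-\tilde m\tilde a_1^2$. The three displayed functions and their $t$-derivatives define a morphism $\Spec B\{t\}\to\A^3\times\A^3$. It is flat: after subtracting constants, these six functions and $t$ form a regular system of parameters.

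The polynomial $F(z)=z_1(z_2^2-z_1z_3^2)$ is squarefree, so the set
\[
\{(z,v)\in\A^3\times\A^3: F(z)=0,\ dF_z(v)=0\}
\]
has codimension $2$. Its preimage is the common zero locus of $\tilde m\tilde n$ and its $t$-derivative. This locus has dimension at most $5$ and is finite over $B$, so it misses the generic fiber. Thus $\tilde m\tilde n$ has simple zeros on the geometric generic fiber.

Replace $B$ by a finite extension domain over which the Weierstrass polynomial of $\tilde n$ splits. Let $\tilde h$ be the product of $j$ of its linear factors. Then $S(\tilde m,\tilde a,\tilde h)$ is a deformation of our cover.

\emph{Step 2: the generic fiber.} We drop the tildes and let $R$ be the henselian local ring at a branch point of the geometric generic fiber. If $m$ vanishes there, then $n$ and $h$ are units, and the cover is a $\mu_3$-torsor over the regular ring $R'$. The quotient stack is $[\Spec R'/(\Z/2)]$, which is smooth.

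Otherwise $m$ is a unit and $n$ is a uniformizer. Then $R'=R\times R$, and $S'=S^+\times S^-$ with the factors exchanged by the involution. Order them so that $a=(a',a'')$ with $a'$ a unit. Then $S^+=R[u]/(u^3-a'n)$ is a discrete valuation ring. If $h$ is a unit, the quotient stack is $[\Spec S^+/\mu_3]$, which is smooth.

In the remaining case $h$ is a uniformizer, and the cover consists of the pairs in $S^+\times S^-$ with equal residues. This is the node $\xi\eta=0$, where $\mu_3$ acts with weights $(1,-1)$ and the involution exchanges $\xi$ and $\eta$. Such a dihedral point is smoothed by the family $\xi\eta=\epsilon$, which is a $G$-cover of the line with coordinate $\xi^3+\eta^3$.

After finitely many such deformations all stacky points are smooth. The resulting orbicurve is smoothable by \ref{L:small}.
\end{proof}

Theorem \ref{T:B}(ii) now follows from \ref{L:small}, \ref{SS:abstract}, \ref{P:groups} and \ref{P:S3}.\qed

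\section{Singularities of the moduli stack}\label{S:sing}

It remains to produce singular points of $\fO_g$. We do so with equivariant deformations of affine curves. We write $\Def^G(X)$ for the functor of $G$-equivariant deformations of $X$ over artinian local $\Lambda$-algebras. For $X$ affine and $G$ linearly reductive, its tangent and obstruction spaces are the $G$-invariants in the cotangent cohomology groups $\mathbf T^1(X)$ and $\mathbf T^2(X)$.

\begin{lem}\label{L:global}
Let $G$ be a finite group of order invertible in $k$. Let $X$ be a reduced affine curve with a $G$-action, smooth away from a fixed point $o$. Let $\mls C$ be an orbicurve with smooth coarse space and one stacky point $x$, such that $\mls C_{(x)}\simeq[X^h/G]$, where $X^h$ is the henselization at $o$. Then a versal ring of $\mls C$ is equivalent to a hull of $\Def^G(X)$.
\end{lem}
\begin{proof}
\'Etale torsors lift uniquely, so we have restriction maps
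\[
\Def(\mls C)\to\Def([X^h/G])=\Def^G(X^h)\leftarrow\Def^G(X).
\]
On $\mls C$ and on $[X/G]$, the sheaves of cotangent cohomology in positive degree are supported at one point, and coherent cohomology vanishes in degrees above $1$. By the local-to-global spectral sequence, both maps are surjective on tangent spaces and injective on obstruction spaces. So both are smooth.
\end{proof}

\subsection{The coordinate axes}
Let $p=0$ and $n=|G|\geq3$. The cover $S_\emptyset$ of \ref{Ex:test} is the henselization of the union $X$ of the $n$ coordinate axes in $\A^n$, which $G$ permutes simply transitively. The miniversal deformation of $X$ is known \cite{Stevens,dJvS}. It is given by
\[
(z_i-a_{ij})(z_j-a_{ji})=(a_{il}-a_{ij})(a_{jl}-a_{ji})\qquad(i,j,l\text{ distinct}).
\]
The parameters $a_{ij}$ are normalized by $\sum_{j\neq i}a_{ij}=0$, and the base is defined by requiring the right side to be independent of $l$.

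Index the axes by $G$. The family is $G$-equivariant, and classifying maps can be made equivariant by averaging. So the fixed subscheme of the base is a hull of $\Def^G(X)$. On it we have $a_{ij}=\alpha(i^{-1}j)$ for a function $\alpha$ on $G\setminus\{1\}$, which we may equally regard as given modulo constants. The hull is therefore the completed cone in $\A^{n-2}$ defined by requiring, for each $h\neq1$, that
\begin{equation}\label{E:quadrics}
q_{h,l}=\bigl(\alpha(l)-\alpha(h)\bigr)\bigl(\alpha(h^{-1}l)-\alpha(h^{-1})\bigr)
\end{equation}
be independent of $l\in G\setminus\{1,h\}$.

\subsection{Proof of \ref{T:B}(i)}
Conditions (a) and (c) are equivalent by \ref{C:A} and \ref{T:B}(ii), since \ref{Ex:test} shows that every $G$ occurs as a stabilizer. Condition (c) implies (b) by \ref{L:small}.

Assume (b). The construction of $\mls C_\emptyset$ works over $\Lambda$ with the group scheme $G_\Lambda$, and the smooth locus of $\fO_g\to\Spec\Z$ is open. So $\fO_g$ is smooth at the orbicurve $\mls C_\emptyset$ attached to $\Gamma$ in characteristic $0$. We may assume $|\Gamma|\geq4$. By \ref{L:global}, the cone defined by \eqref{E:quadrics} is smooth at its vertex. Since its equations are quadrics, they vanish identically.

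If $|\Gamma|\geq5$, the nonzero quadric $q_{h,l}$ would then be divisible by three pairwise nonproportional linear forms $\alpha(l')-\alpha(h)$, which is impossible. If $\Gamma=\Z/4$, then in additive notation
\[
q_{1,2}-q_{1,3}=\bigl(\alpha(1)-\alpha(3)\bigr)\bigl(2\alpha(2)-\alpha(1)-\alpha(3)\bigr)\neq0.
\]
So $\Gamma=(\Z/2)^2$, and (c) holds.\qed

\subsection{Proof of \ref{T:C}(ii)}
Let $G=S_3$, with $r$ of order $3$ and $s$ of order $2$. Normalize $\alpha(r^2)=0$, and put $u=\alpha(r)$ and $x_i=\alpha(r^is)$ for $i\in\Z/3$. The conditions \eqref{E:quadrics} for $h=r$ and $h=r^2$ are the vanishing of the three quadrics
\[
Q_i=(x_i-u)x_{i-1}+u^2.
\]
The condition for $h=r^is$ is $Q_{i+1}=Q_i$. The $Q_i$ are linearly independent, and they vanish on the curve
\[
(u:x_0:x_1:x_2)=\Bigl(1:z:1-\frac1z:\frac1{1-z}\Bigr).
\]
This curve is a twisted cubic, so the $Q_i$ generate its ideal. By \ref{L:global}, the orbicurve $\mls C_\emptyset$ has the asserted versal ring, which is a singular normal domain. It is smoothable by \ref{P:S3}. Hence the smoothable locus contains a neighborhood of $\mls C_\emptyset$, and its normalization is singular there.\qed

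\subsection{Incidence schemes}
Let $E$ be a free $\Lambda$-module of rank $d\geq3$, and let $J$ be a subset of $\{1,\dots,m\}\times\{1,\dots,n\}$. Let $I_J$ be the $\Lambda$-scheme of lines $P_1,\dots,P_m$ and hyperplanes $L_1,\dots,L_n$ in $E$ such that $P_i\subset L_j$ for all $(i,j)\in J$.

For $Y$ and $y$ as in \ref{T:C}(i), the complete local ring of $Y\otimes\Lambda$ at $y$ is equivalent to that of some $I_J$ at a $k$-point. For $d=3$ this is the Mn\"ev--Sturmfels universality theorem \cite{LV}, \cite[\S3]{Vakil}. (The version there also imposes open conditions and fixes a projective frame, and neither affects the equivalence class.) For $d>3$, add $d-3$ hyperplanes incident to all the $P_i$. Consider the open set where they intersect in a $3$-dimensional subspace $E'$ contained in none of the original $L_j$. Intersecting the $L_j$ with $E'$ maps this set smoothly onto a locally trivial bundle over the Grassmannian of such $E'$, whose fiber is the incidence scheme for $d=3$. The claim follows.

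\subsection{Proof of \ref{T:C}(i)}
Let $V$ be an irreducible representation of $H$ of dimension $d\geq3$, lifted to $\Lambda$. The $V$-isotypic part of the ring $\mls O(H)$ of functions on $H$ is $V\otimes E$, with $E$ free of rank $d$. Over any $\Lambda$-algebra, its $H$-stable direct summands are the $V\otimes L$ with $L$ a direct summand of $E$. Choose a $k$-point $(P_i,L_j)$ of a scheme $I_J$ with the required singularity.

\emph{Step 1: a graded curve.} Fix an integer $M>2mn$ and put
\[
\alpha_i=2M+i,\qquad\beta_j=5M+mj,\qquad\gamma_{ij}=3M+mj-i\quad\text{for }(i,j)\in J.
\]
These integers are distinct. Define $S=\bigoplus_{e\geq0}S_es^e\subset\mls O(H)[s]$ over $k$ by
\[
S_0=S_{\gamma_{ij}}=k,\qquad S_{\alpha_i}=V\otimes P_i,\qquad S_{\beta_j}=V\otimes L_j.
\]
In all other degrees put $S_e=0$ if $e<4M$ and $S_e=\mls O(H)$ if $e\geq4M$.

A product of homogeneous elements of positive degree has degree greater than $4M$. So closure under multiplication is a condition only in the degrees $\beta_j$, which lie strictly between $5M$ and $6M$. If $\beta_j$ is the sum of two positive degrees occurring in $S$, then by size these are some $\alpha_{i'}$ and some $\gamma_{ij'}$. The equation $m(j-j')=i'-i$ then gives $i'=i$ and $j'=j$. Hence $S$ is a subalgebra precisely because $P_i\subset L_j$ for $(i,j)\in J$. The same equivalence holds over every $\Lambda$-algebra.

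The reduced curve $X=\Spec S$ carries an action of $H\times\Gm$ with a fixed point $o$, and $X\setminus\{o\}=H\times\Gm$.

\emph{Step 2: graded deformations.} Step 1 gives a morphism $\widehat I_J\to\Def^{H\times\Gm}(X)$, where $\widehat I_J$ is the completion at our point. We claim that it is smooth. Let $T'\to T$ be a surjection of artinian local $\Lambda$-algebras. Let $S_T$ be the algebra of a $T$-point of $\widehat I_J$, and let $S'$ be a flat equivariant lift of $S_T$ to $T'$.

The complement of $o$ in $\Spec S'$ is a torsor under the smooth group $H\times\Gm$, so its trivialization over $T$ lifts. We get an equivariant algebra map $S'\to T'\otimes\mls O(H)[s^{\pm1}]$ lifting the inclusion of $S_T$. In each degree this is a map of finite free modules that is injective modulo the maximal ideal. It thus identifies $S'_e$ with an $H$-stable direct summand lifting $S_e$. Such a summand is unique except in the degrees $\alpha_i$ and $\beta_j$, where it has the form $V\otimes P'_i$ or $V\otimes L'_j$. By Step 1, $(P'_i,L'_j)$ is a $T'$-point of $I_J$. This proves the claim.

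\emph{Step 3: replacing $\Gm$ by $\mu_N$.} The space $\mathbf T^1(X)$ is finite dimensional. Choose $N\geq6M$, invertible in $k$ and larger than the absolute value of every weight of $\Gm$ on $\mathbf T^1(X)$. Put $G=H\times\mu_N$. The map $\Def^{H\times\Gm}(X)\to\Def^G(X)$ is then bijective on tangent spaces and injective on obstruction spaces, so it is smooth.

We have $S^G=k[s^N]$, and $G$ fixes $o$ and acts freely elsewhere. So the henselization of $S$ at $o$ is a $G$-cover of $k\{t\}$ with $t=s^N$. Insert it into a smooth curve of genus $g$ using \ref{L:patch}. By \ref{L:global} and the two smooth morphisms above, the versal ring of the resulting orbicurve is equivalent to the complete local ring of $I_J$.\qed

\end{document}
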